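\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,enumitem}
\usepackage[margin=2.8cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathbb D}
\newcommand{\HH}{\mathcal H}
\newcommand{\dO}{{\partial\Omega}}
\newcommand{\Ob}{\overline\Omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\ecc}{\mathsf e}
\newcommand{\db}{\bar\partial}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title[The sharp range of positivity]{The sharp range of positivity for the Kirchhoff--Love functional on convex domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the Kirchhoff--Love energy of a hinged plate with Poisson ratio $\sigma$ and a sublinear or superlinear power nonlinearity. We prove that on every bounded convex planar domain, with no regularity assumption, all ground states are strictly of one sign for $-1<\sigma\le5$, and that both endpoints are optimal. On a given domain positivity persists at least up to $\sigma=3+2/\mathsf e$, where $\mathsf e<1$ is the eccentricity. The same results hold for the Green function of the linear problem. The proof writes the biharmonic equation as a cooperative system of second order, whose coefficients come from a meromorphic approximation problem.
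\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega\subset\R^2$ be a bounded convex domain. On $\HH:=H^2(\Omega)\cap H^1_0(\Omega)$ we consider
\[
J_\sigma(u)=\int_\Omega\frac{(\Delta u)^2}{2}-(1-\sigma)\int_\Omega\det(\nabla^2u)-\int_\Omega\frac{g(x)|u|^{p+1}}{p+1},
\]
where $\sigma\in\R$, $p\in(0,1)\cup(1,+\infty)$, and $g$ is a \emph{weight}, that is, $g\in L^1(\Omega)$ and $g>0$ a.e. The quadratic part is the bending energy of a hinged plate with Poisson ratio $\sigma$. When $\dO$ is smooth, with curvature $\kappa$ and outer normal $n$, critical points solve the Steklov problem
\begin{equation}\label{P}
\begin{cases}\Delta^2u=f&\text{in }\Omega,\\ u=\Delta u-(1-\sigma)\kappa u_n=0&\text{on }\dO,\end{cases}
\end{equation}
with $f=g|u|^{p-1}u$. A \emph{ground state} is a nontrivial critical point of least energy. The quadratic part is coercive exactly when $\sigma>\sigma^*$, where
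\begin{equation}\label{star}
\frac1{1-\sigma^*}:=\sup_{u\in\HH\setminus\{0\}}\frac{2\int_\Omega\det(\nabla^2u)}{\int_\Omega(\Delta u)^2},\qquad \sigma^*\in[-\infty,-1].
\end{equation}

For convex domains of class $C^{1,1}$, the main theorem of Romani \cite[Theorem 1.1]{R} excludes positive critical points when $\sigma\le\sigma^*$, and provides a positive ground state when $\sigma^*<\sigma<\sigma_1$, for some $\sigma_1>1$ depending on $\Omega$. His arguments for $\sigma>1$ are carried out in $C^2$ domains. They rest either on compactness or on the linear theory of Gazzola and Sweers \cite{GS}. Except for the disk, where $\sigma_1=+\infty$, they give no value for $\sigma_1$, and they do not keep it away from $1$ as the domain varies. For $|\sigma|<1$ the linear problem on smooth convex domains was settled by Parini and Stylianou \cite{PS} and, in the presence of stress, by Sweers and Vassi \cite{SV}. Plates with corners are studied in \cite{NSS}, and \cite[Section 8]{R} asks whether the boundary regularity can be lowered.

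We remove all regularity assumptions and find the exact range of $\sigma$ in which positivity holds for all convex domains. Define the \emph{eccentricity}
\[
\ecc(\Omega):=\inf\Big\{\sqrt{1-r^2/R^2}\;:\;B_r(x_0)\subset\Omega\subset B_R(x_0)\Big\}\in[0,1).
\]
For an ellipse this is the usual eccentricity.

\begin{thm}[Existence, Positivity]\label{main}
Let $\Omega\subset\R^2$ be any bounded convex domain. There is a possibly infinite number
\[
\sigma_1=\sigma_1(\Omega)\ \ge\ 3+\frac2{\ecc(\Omega)}\ >\ 5
\]
such that the following hold for every $p\in(0,1)\cup(1,+\infty)$ and $\sigma\in\R$.
\begin{enumerate}[label=(\roman*)]
\item If $\sigma^*<\sigma\le\sigma_1$, then for every weight $J_\sigma$ has ground states, and each of them is, up to sign, positive at every point of $\Omega$.
\item If $\sigma>\sigma_1$, there is a positive weight $g\in C^\infty(\Ob)$ for which all ground states change sign.
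\item If $\sigma<\sigma^*$, then $J_\sigma$ has no nontrivial nonnegative critical point. The same is true for $\sigma=\sigma^*$ if the supremum in \eqref{star} is attained, in particular if $\dO\in C^{1,1}$.
\end{enumerate}
Moreover, for $\sigma>\sigma^*$ the Green function of the linear problem is nonnegative if and only if $\sigma\le\sigma_1$.
\end{thm}

\begin{thm}[Optimality]\label{sharp}
\leavevmode
\begin{enumerate}[label=(\roman*)]
\item Along ellipses whose eccentricity tends to $1$, one has $\sigma_1\to5$.
\item For every $\sigma>5$ and $p>1$ there is a bounded convex domain, with analytic boundary of positive curvature, on which all ground states of $J_\sigma$ with $g\equiv1$ change sign.
\end{enumerate}
\end{thm}

Since $\sigma^*=-1$ for the disk, it follows that \emph{positive ground states exist for all bounded convex domains and all weights if and only if $-1<\sigma\le5$}. Convexity cannot simply be dropped: the linear hinged problem may lose positivity in the presence of a re-entrant corner \cite{NS}. Theorem \ref{sharp}(i) may be compared with Garabedian's example \cite{Ga} of a sign-changing Green function for the clamped ellipse, which corresponds to $\sigma=+\infty$.

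The difficulty for $\sigma>1$ is that $-\Delta u$ has the wrong sign on $\dO$ when $u\geq0$. We therefore replace the Laplacian by an operator $L$ with a drift, chosen so that $\Delta^2=16(L^*L-V)$ with $V\ge0$. A sufficiently strong drift corrects the sign on the boundary. By the Adamyan--Arov--Krein theorem, its existence follows from an inequality between conjugate harmonic functions, and this is where the number $5$ appears.

Section 2 fixes the notation, and Section 3 relates ground states to the Green function. Section 4 deals with nonsmooth boundaries. Theorem \ref{main} is proved in Section 5 and Theorem \ref{sharp} in Section 6. Some remaining questions are listed in Section 7.

\section{Notation and preliminary results}

We identify $\R^2$ with $\mathbb C$, and write $\D$ for the unit disk, $\partial=\partial_z$, $\db=\partial_{\bar z}$, and $\tau=in$ for the unit tangent. The scalar product of $L^2(\Omega)$ is $\langle\cdot,\cdot\rangle$. Set
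\[
D(u,v):=\int_\Omega(\Delta u\,\Delta v-\nabla^2u:\nabla^2v),\qquad E_\sigma(u,v):=\int_\Omega\Delta u\,\Delta v+(\sigma-1)D(u,v),
\]
and abbreviate $D(u)=D(u,u)=2\int_\Omega\det(\nabla^2u)$ and $E_\sigma(u)=E_\sigma(u,u)$. Pointwise algebra gives $D(u)\le\frac12\|\Delta u\|_2^2$, and integration by parts gives $D(u,\varphi)=0$ for $\varphi\in C_c^\infty(\Omega)$.

If $\Omega$ and $u$ are smooth, Stokes' theorem yields $D(u)=\int_\dO\nabla u\wedge(\nabla u)_\tau$. Hence
\begin{equation}\label{reilly}
D(u)=\int_\dO\kappa u_n^2\quad\text{if }u|_\dO=0,\qquad D(u)=\int_\dO\kappa u_\tau^2\quad\text{if }u_n|_\dO=0.
\end{equation}
On smooth domains the first formula extends to $\HH$ by density.

Let $G$ be the inverse of $-\Delta$ with Dirichlet conditions. On every bounded convex domain, $G:L^2(\Omega)\to\HH$ is an isomorphism and $\|\nabla^2u\|_2\le\|\Delta u\|_2$ on $\HH$; see \cite[Chapter 3]{Gr}. With $A:=\nabla^2G$ and $T:=1-A^*A$ we thus have
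\[
D(Gv,Gw)=\langle Tv,w\rangle,\qquad 0\le T\le\tfrac12,\qquad\sigma^*=1-\|T\|^{-1}.
\]
For $\sigma>\sigma^*$ the form $E_\sigma$ is an equivalent scalar product on $\HH$. Since $\HH$ embeds compactly in $C(\Ob)$, there is a continuous symmetric \emph{Green function} $\Gamma_\sigma$, defined by $\Gamma_\sigma(\cdot,y)\in\HH$ and $E_\sigma(\Gamma_\sigma(\cdot,y),\varphi)=\varphi(y)$ for all $\varphi\in\HH$. For $f\in L^1(\Omega)$, the solution of the linear problem
\[
E_\sigma(u,\varphi)=\int_\Omega f\varphi\qquad\text{for all }\varphi\in\HH
\]
is $u=\Gamma_\sigma f:=\int_\Omega\Gamma_\sigma(\cdot,y)f(y)\,dy$. As operators on $L^2(\Omega)$,
\begin{equation}\label{res}
\Gamma_\sigma=G\big(1+(\sigma-1)T\big)^{-1}G.
\end{equation}

\section{Existence and sign of ground states}

In this section $\sigma>\sigma^*$. Put $\|u\|_g:=(\int_\Omega g|u|^{p+1})^{1/(p+1)}$ and $S:=\inf_{\HH\setminus\{0\}}E_\sigma(u)/\|u\|_g^2>0$.

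\begin{lem}\label{exist}
Ground states exist. They are the minimizers for $S$ normalized by $\|u\|_g^{p-1}=S$.
\end{lem}
\begin{proof}
The infimum is attained by the compact embedding in $C(\Ob)$, and minimizers with this normalization are critical points. Any nontrivial critical point satisfies $E_\sigma(u)=\|u\|_g^{p+1}$, so that
\[
J_\sigma(u)=\Big(\frac12-\frac1{p+1}\Big)\Big(\frac{E_\sigma(u)}{\|u\|_g^2}\Big)^{\frac{p+1}{p-1}}.
\]
This is strictly increasing in the quotient, both for $p>1$ and for $p<1$.
\end{proof}

The first part of the next result is a variant of the dual cone argument of \cite[Section 6.4]{R}, which gives positivity almost everywhere.

\begin{prop}\label{link}
If $\Gamma_\sigma\ge0$, then for every weight the ground states have no zeros in $\Omega$. Otherwise there is a positive weight in $C^\infty(\Ob)$ for which all ground states change sign.
\end{prop}
\begin{proof}
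Suppose $\Gamma_\sigma\ge0$ and let $x\in\Omega$. The function $\Gamma_\sigma(x,\cdot)$ is continuous, positive at $x$, and biharmonic, hence analytic, in the connected set $\Omega\setminus\{x\}$. So it is positive a.e. If $u$ is a ground state, $w:=\Gamma_\sigma(g|u|^p)$ is therefore positive everywhere in $\Omega$, and $w\ge|u|$. By H\"older's inequality,
\[
S\|w\|_g^2\le E_\sigma(w)=\int_\Omega g|u|^pw\le\|u\|_g^p\|w\|_g=S\|u\|_g\|w\|_g .
\]
Hence $\|w\|_g\le\|u\|_g$, and $|u|=w>0$.

Suppose now $\Gamma_\sigma(x_0,y_0)<0$, and put $\gamma:=\Gamma_\sigma(\cdot,y_0)/\Gamma_\sigma(y_0,y_0)^{1/2}$. By the Cauchy--Schwarz inequality, $\gamma$ is the only maximizer of $u(y_0)$ on $\{E_\sigma(u)\le1\}$. Take positive probability densities $g_k\in C^\infty(\Ob)$ converging weakly to $\delta_{y_0}$. Assume that infinitely many $g_k$ admit a nonnegative ground state, and let $u_k$ be its positive multiple with $E_\sigma(u_k)=1$. A subsequence converges weakly and uniformly to some $u\ge0$ with $E_\sigma(u)\le1$. By Lemma \ref{exist},
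\[
u(y_0)=\lim\|u_k\|_{g_k}\ge\lim\|\gamma\|_{g_k}=\gamma(y_0).
\]
So $u=\gamma$, which contradicts $\gamma(x_0)<0$.
\end{proof}

\section{The determinant term in nonsmooth convex domains}

\subsection{An approximation result}
The hinged problem is not stable under general approximations of a convex domain by convex domains. This is Babu\v ska's paradox; see for instance \cite{FL}. We show that it is stable along conformal level sets.

Let $\Psi:\D\to\Omega$ be conformal and $\Omega_\rho:=\Psi(\rho\D)$ for $\frac12<\rho<1$. By Study's classical theorem, convexity of $\Omega$ gives $\Re(1+\zeta\Psi''/\Psi')>0$ in $\D$. So $\Omega_\rho$ is convex, with analytic boundary of positive curvature. Let $G_\rho,A_\rho,T_\rho$ be the operators of Section 2 for $\Omega_\rho$, acting on functions on $\Omega$ by restriction and extension by zero. They are uniformly bounded.

\begin{lem}\label{approx}
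As $\rho\to1$, $G_\rho\to G$ and $T_\rho\to T$ strongly on $L^2(\Omega)$.
\end{lem}
\begin{proof}
Let $\zeta=\Psi^{-1}$. The function $\log|\zeta|$ is harmonic near $\dO$ and tends to zero there. After a cut-off near its pole it belongs to $G(C_c^\infty(\Omega))\subset H^2(\Omega)$. Thus $\zeta'/\zeta$ is of class $H^1$ near $\dO$, and consequently $\zeta'\in L^4(\Omega)$ and $\zeta''\in L^2(\Omega)$.

Let $v\in C_c^\infty(\Omega)$ and $u=Gv$. By Schwarz reflection, $U:=u\circ\Psi\in C^\infty(\overline\D)$. The function $u_\rho:=U(\zeta/\rho)$ vanishes on $\partial\Omega_\rho$ and satisfies $|\nabla^2u_\rho|\le C(|\zeta'|^2+|\zeta''|)$. By dominated convergence, the zero extensions of $u_\rho$, $\nabla^2u_\rho$ and $v_\rho:=-\Delta u_\rho$ converge in $L^2(\Omega)$ to $u$, $\nabla^2u$ and $v$. Since $u_\rho=G_\rho v_\rho$, uniform boundedness gives $G_\rho v\to Gv$ and $A_\rho v\to Av$. By density this holds for all $v\in L^2(\Omega)$.

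If $M$ is a smooth matrix field with compact support in $\Omega$, then for $\rho$ close to $1$
\[
A_\rho^*M=G_\rho(\operatorname{div}\operatorname{div}M)\longrightarrow G(\operatorname{div}\operatorname{div}M)=A^*M .
\]
So $A_\rho^*\to A^*$ strongly too, and $T_\rho=\mathbf 1_{\Omega_\rho}-A_\rho^*A_\rho\to T$ strongly.
\end{proof}

The next lemma replaces the first formula in \eqref{reilly} when there is no curvature function.

\begin{lem}\label{Dpos}
If $u,w\in\HH$ are nonnegative, then $T(-\Delta u)\ge0$ and $D(u,w)\ge0$. In particular, $v\ge0$ implies $Tv\ge0$.
\end{lem}
\begin{proof}
We start with the last assertion. For $v,\tilde v\ge0$, \eqref{reilly} gives
\[
\langle T_\rho v,\tilde v\rangle=\int_{\partial\Omega_\rho}\kappa\,(G_\rho v)_n(G_\rho\tilde v)_n\ge0,
\]
and we let $\rho\to1$. Note also that $Tv$ is harmonic for every $v\in L^2(\Omega)$, since $D(Gv,\varphi)=0$ for $\varphi\in C_c^\infty(\Omega)$.

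We claim that $\langle h,-\Delta u\rangle\ge0$ if $h\in L^2(\Omega)$ is nonnegative and harmonic and $0\le u\in\HH$. Let $h_\eps\in\HH$ solve $h_\eps-\eps\Delta h_\eps=h$. Then $h_\eps\to h$ in $L^2(\Omega)$ as $\eps\to0$. The maximum principle gives $h_\eps\le h$, that is, $-\Delta h_\eps\ge0$. So $\langle h_\eps,-\Delta u\rangle=\langle-\Delta h_\eps,u\rangle\ge0$, and the claim follows.

The claim with $h=Tv$, for arbitrary $v\ge0$, shows that $T(-\Delta u)\ge0$. Applying it again, to $h=T(-\Delta u)$ and $w$, gives $D(u,w)\ge0$.
\end{proof}

\subsection{The interval of positivity and a nonexistence result}
For $C^2$ domains the following threshold is that of Gazzola and Sweers \cite[Theorem 4.1]{GS}.

\begin{prop}\label{interval}
There is $\sigma_1\in[1,+\infty]$ such that, for real $\sigma>\sigma^*$, $\Gamma_\sigma\ge0$ if and only if $\sigma\le\sigma_1$.
\end{prop}
\begin{proof}
By \eqref{res}, the set of $\sigma$ with $\Gamma_\sigma\ge0$ is closed in $(\sigma^*,+\infty)$ and contains $1$. Let $\sigma_0$ belong to it and let $\sigma^*<\sigma<\sigma_0$. Define $K:\HH\to\HH$ by $E_{\sigma_0}(Ku,\varphi)=(\sigma_0-\sigma)D(u,\varphi)$. With respect to $E_{\sigma_0}$, this operator is self-adjoint and positive semidefinite, and $\|K\|<1$ because $E_\sigma$ is coercive. Since $Ku(x)=(\sigma_0-\sigma)D(u,\Gamma_{\sigma_0}(\cdot,x))$, Lemma \ref{Dpos} shows that $u\geq0$ implies $Ku\geq0$. Hence $\Gamma_\sigma(\cdot,y)=\sum_{k\ge0}K^k\Gamma_{\sigma_0}(\cdot,y)\ge0$.
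\end{proof}

\begin{prop}\label{nonex}
Assertion (iii) of Theorem \ref{main} holds.
\end{prop}
\begin{proof}
Let $\lambda:=1-\sigma>0$, let $u\ge0$ be a nontrivial critical point, and set $v=-\Delta u$. The equation reads
\[
v-\lambda Tv=G(gu^p)>0\quad\text{a.e.}
\]
By Lemma \ref{Dpos}, $0\le\lambda Tv<v$ a.e. If $|w|\le Cv$, then $|(\lambda T)^kw|\le Cv$ for all $k$, so the spectral measure of $w$ for $T$ is supported in $[0,1/\lambda]$. Such functions $w$ are dense in $L^2(\Omega)$. Therefore $\lambda\|T\|\le1$, that is, $\sigma\ge\sigma^*$.

Suppose $\sigma=\sigma^*$ and the supremum in \eqref{star} is attained at $Gw$. By Lemma \ref{Dpos} it is also attained at $G|w|$, so $\lambda T|w|=|w|$. Then $0=\langle v-\lambda Tv,|w|\rangle>0$, which is absurd. For $C^{1,1}$ domains the supremum is attained by \cite[Sections 4.1 and 5.1]{R}.
\end{proof}

\section{Positivity for $\sigma>1$}

Until the proof of Theorem \ref{main}, $\Omega$ is convex with analytic boundary and $\kappa>0$. We assume $B_r(0)\subset\Omega\subset B_R(0)$ and put
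\[
\ecc:=\sqrt{1-r^2/R^2},\qquad\alpha:=\sigma-1 .
\]

\subsection{A factorization of the bilaplacian}

\begin{lem}\label{factor}
Let $\beta\in C^\infty(\Ob;\mathbb C)$ satisfy $\db\beta=\beta^2$, and put $\gamma:=\partial\beta$. The operators
\[
L:=\partial\db+\beta\partial+\bar\beta\db+|\beta|^2,\qquad L^*:=\partial\db-\beta\partial-\bar\beta\db+|\beta|^2-\gamma-\bar\gamma
\]
have real coefficients and principal part $\frac14\Delta$, and
\[
L^*L=\tfrac1{16}\Delta^2+|\gamma|^2 .
\]
\end{lem}
\begin{proof}
The hypothesis gives
\[
(\db-\beta)(\db+\beta)=\db^2,\qquad(\partial-\bar\beta)(\partial+\bar\beta)=\partial^2,\qquad\partial\bar\gamma=2\bar\beta\bar\gamma .
\]
Since $Lu=(\db+\beta)\partial u+\bar\beta(\db+\beta)u$ and $\db\bar\beta=\bar\gamma$, we get
\[
(\db-\beta)Lu=(\partial+\bar\beta)\db^2u+\bar\gamma(\db+\beta)u .
\]
Applying $\partial-\bar\beta$,
\[
(\partial-\bar\beta)(\db-\beta)Lu=\partial^2\db^2u+\bar\gamma(\partial+\bar\beta)(\db+\beta)u .
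\]
It remains to insert $(\partial-\bar\beta)(\db-\beta)=L^*+\bar\gamma$ and $(\partial+\bar\beta)(\db+\beta)=L+\gamma$.
\end{proof}

The equation $\db\beta=\beta^2$ is solved by $\beta=1/(m-\bar z)$ with $m$ meromorphic. Our next aim is to adapt $m$ to the boundary condition.

\subsection{Two inequalities for conjugate harmonic functions}
The Hardy space of $\Omega$ is the closure of the holomorphic polynomials in $L^2(\dO)$. It embeds continuously in $L^2(\Omega)$. The first inequality below follows by duality from Reilly's formula \cite{Re}, here \eqref{reilly}; this technique is used systematically in \cite{KM}. The second is Friedrichs' inequality with a known constant of Horgan--Payne type \cite{HP,CD}. We include a short proof of it.

\begin{lem}\label{conj}
If $\varphi=P+iQ$ belongs to the Hardy space of $\Omega$ and $\int_\Omega P=0$, then
\[
\int_\Omega P^2\le\frac12\int_\dO\frac{Q^2}\kappa\qquad\text{and}\qquad\int_\Omega P^2\le\frac{1+\ecc}{1-\ecc}\int_\Omega Q^2 .
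\]
\end{lem}
\begin{proof}
We may assume that $\varphi$ is a polynomial. Solve $\Delta\chi=P$ in $\Omega$, $\chi_n=0$ on $\dO$. By \eqref{reilly}, $\int_\dO\kappa\chi_\tau^2=D(\chi)\le\frac12\int_\Omega P^2$. Since $P_n=Q_\tau$,
\[
\int_\Omega P^2=\int_\Omega P\Delta\chi=-\int_\dO\chi P_n=\int_\dO Q\chi_\tau\le\Big(\int_\dO\frac{Q^2}\kappa\Big)^{1/2}\Big(\frac12\int_\Omega P^2\Big)^{1/2}.
\]
This is the first inequality.

Write $\dO=\{\varrho(\theta)e^{i\theta}\}$ and let $M:=\varrho^{-2}(1-i\varrho'/\varrho)$, viewed as a function of the polar angle on $\Omega$. For integers $k\geq0$, polar coordinates give $\int_\Omega z^kM=\frac1{k+2}\oint_\dO z^k\frac{dz}{iz}$. So $\int_\Omega FM=\pi F(0)$ for every polynomial $F$.

The quotient $|M|^2/\Re M=(\varrho^2+\varrho'^2)/\varrho^4$ is the inverse square of the distance from $0$ to the tangent line, so it is at most $r^{-2}$. Therefore $|1-r^2M|^2\le1-r^2\Re M\le\ecc^2$. Let $P_0=P-P(0)$ and $F=(P_0+iQ)^2$. Then $F(0)\le0$, and
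\[
\int_\Omega(P_0^2-Q^2)\le\Re\int_\Omega F\,(1-r^2M)\le\ecc\int_\Omega(P_0^2+Q^2).
\]
As $\int_\Omega P^2\le\int_\Omega P_0^2$, the second inequality follows.
\end{proof}

\subsection{Construction of the drift}
We need the following case of the Adamyan--Arov--Krein theorem \cite{AAK}, \cite[Chapter 4]{Pe}. Equip the Hardy space of $\D$ with the norm $\|h\|^2=\int_{\partial\D}|h|^2|d\zeta|$. For $\Theta\in C(\partial\D)$, the symmetric bilinear Hankel form
\[
\mathcal B(h,k):=\frac1i\oint_{\partial\D}\Theta hk\,d\zeta
\]
is compact. If $s_0\ge s_1\ge\dots$ are its singular values, then
\begin{equation}\label{AAK}
s_1=\inf\Big\{\Big\|\Theta-\frac c{\zeta-\zeta_0}-b\Big\|_{L^\infty(\partial\D)}:\ c\in\mathbb C,\ \zeta_0\in\D,\ b\in H^\infty(\D)\Big\}.
\end{equation}
We also use the Takagi decomposition of a compact symmetric bilinear form: to the nonzero singular values there correspond orthonormal vectors $h_j$ with $\mathcal B(h_j,h_k)=s_j\delta_{jk}$.

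\begin{lem}\label{mero}
Let $0<\alpha<2+2/\ecc$. There is a meromorphic function $m$ in $\Omega$, smooth up to $\dO$, which omits the value $\bar z_0$ for every $z_0\in\Ob$ and satisfies
\begin{equation}\label{bc}
4\Re\frac1{n\,(m-\bar z)}>\alpha\kappa\qquad\text{on }\dO .
\end{equation}
\end{lem}
\begin{proof}
Put $d:=2/(\alpha\kappa)$. Condition \eqref{bc} is equivalent to
\begin{equation}\label{disc}
|m-(\bar z+d\bar n)|<d\qquad\text{on }\dO .
\end{equation}
Let $\Psi:\D\to\Omega$ be conformal. Let $O$ be holomorphic in $\D$, smooth and zero-free on $\overline\D$, with $|O|=d\circ\Psi$ on $\partial\D$. We take $\Theta:=((\bar z+d\bar n)\circ\Psi)/O$.

Every $h$ in the Hardy space of $\D$ has the form $h=(\varphi\circ\Psi)\sqrt{O\Psi'}$, with $\varphi=P+iQ$ in the Hardy space of $\Omega$. Using $dz=in\,ds$ and Stokes' theorem,
\[
\|h\|^2=\int_\dO d\,|\varphi|^2,\qquad\mathcal B(h,h)=\frac1i\oint_\dO(\bar z+d\bar n)\varphi^2\,dz=2\int_\Omega\varphi^2+\int_\dO d\,\varphi^2 .
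\]
If $\int_\Omega P=0$, Lemma \ref{conj} gives
\[
\frac{\|h\|^2-\Re\mathcal B(h,h)}2=\frac2\alpha\int_\dO\frac{Q^2}\kappa+\int_\Omega Q^2-\int_\Omega P^2\ge\Big(\frac4\alpha-\frac{2\ecc}{1+\ecc}\Big)\int_\Omega P^2 .
\]
The last bracket is positive by the assumption on $\alpha$. If $P\equiv0$ and $h\neq0$, the middle expression is positive as well. So $\Re\mathcal B(h,h)<\|h\|^2$ for all nonzero $h$ in a subspace of real codimension one. If $s_1\ge1$, then $\Re\mathcal B(h,h)\ge\|h\|^2$ on the two-dimensional real span of $h_0$ and $h_1$, a contradiction. Hence $s_1<1$.

Choose $c,\zeta_0,b$ for which the norm in \eqref{AAK} is less than $1$. Convolution with the Poisson kernel is a contraction on $L^\infty$, and $\Theta-c/(\zeta-\zeta_0)$ is continuous. So the norm remains less than $1$ if $b(\zeta)$ is replaced by $b(s\zeta)$, with $s<1$ close to $1$. Define $m$ by
\[
m(\Psi(\zeta))=O(\zeta)\Big(\frac c{\zeta-\zeta_0}+b(s\zeta)\Big).
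\]
Then \eqref{disc} holds, and $m$ has at most one pole, counted with multiplicity.

Finally let $z_0\in\Ob$. On $\dO$ we have $\Re(n(m-\bar z))>0$ by \eqref{bc}, and $\Re(n(\bar z-\bar z_0))\ge0$ by convexity. Thus
\begin{equation}\label{half}
\Re\big(n\,(m-\bar z_0)\big)>0\qquad\text{on }\dO .
\end{equation}
It follows that $m-\bar z_0$ has winding number $-1$ along $\dO$. Having at most one pole, it has no zeros by the argument principle.
\end{proof}

\subsection{A cooperative system}

\begin{prop}\label{smooth}
If $0<\alpha<2+2/\ecc$, then $\Gamma_\sigma\ge0$.
\end{prop}
\begin{proof}
With $m$ as in Lemma \ref{mero} and $t\in[0,1]$, define
\[
\beta_t:=\frac t{m-t\bar z}=\frac{t/m}{1-t\bar z/m}.
\]
Since $0$ and $tz$ belong to $\Ob$, the function $1/m$ is holomorphic and the last denominator does not vanish. So $\beta_t$ is smooth on $[0,1]\times\Ob$, and $\db\beta_t=\beta_t^2$. Let $L_t,L_t^*$ be the corresponding operators from Lemma \ref{factor}.

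On $\dO$ put $k_t:=4\Re(\beta_t\bar n)$. Then $k_t\ge0$ by \eqref{half}, and $k_1>\alpha\kappa$ by \eqref{bc}. Hence $a_t:=\alpha\kappa\,k_t/k_1$ satisfies
\[
0\le a_t\le k_t,\qquad a_0=0,\qquad a_1=\alpha\kappa .
\]
Fix $f\in C_c^\infty(\Omega)$ with $f\ge0$, $f\not\equiv0$, and consider
\[
\Delta^2u_t=f\ \text{ in }\Omega,\qquad u_t=\Delta u_t+a_t\,\partial_nu_t=0\ \text{ on }\dO .
\]
In Schauder spaces this is a compact perturbation of the Navier problem. It is injective, because solutions of the homogeneous problem satisfy $\int_\Omega(\Delta u)^2+\int_\dO a_tu_n^2=0$. So $u_t$ exists and depends continuously on $t$ in $C^4(\Ob)$. Set $v_t:=-L_tu_t$. By Lemma \ref{factor},
\begin{equation}\label{coop}
-L_tu_t=v_t,\qquad-L_t^*v_t=\tfrac1{16}f+|\partial\beta_t|^2u_t\qquad\text{in }\Omega .
\end{equation}
On $\dO$ we have $\partial u_t=\frac12\bar n\,\partial_nu_t$, and so
\begin{equation}\label{coopbc}
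u_t=0,\qquad4v_t=(k_t-a_t)(-\partial_nu_t)\qquad\text{on }\dO .
\end{equation}

The set $\mathcal T:=\{t\in[0,1]:u_t\ge0\text{ and }v_t\ge0\text{ in }\Omega\}$ is closed. It contains $0$, which is the Navier case. We show that it is open.

Let $t\in\mathcal T$. For nonnegative supersolutions, the strong maximum principle and Hopf's lemma at a zero need no sign condition on the zeroth order coefficient. The second equation in \eqref{coop} therefore gives $v_t>0$ in $\Omega$, and $\partial_nv_t<0$ at every boundary zero of $v_t$. The first one then gives $u_t>0$ in $\Omega$ and $\partial_nu_t<0$ on $\dO$. These two properties of $u_t$ persist for $u_s$ with $s$ close to $t$. By \eqref{coopbc}, $v_s\ge0$ on $\dO$ for such $s$.

Suppose that $v_{s_j}(x_j)<0$ with $s_j\to t$. Along a subsequence $x_j\to x$, where $v_t(x)=0$ and so $x\in\dO$. The mean value theorem on the normal segment from $x_j$ to $\dO$ yields $\partial_nv_t(x)\ge0$ in the limit, a contradiction. Hence $\mathcal T=[0,1]$, and $\Gamma_\sigma f=u_1\ge0$.
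\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\Omega$ be any bounded convex domain, let $\sigma_1$ be given by Proposition \ref{interval}, and let $1<\sigma<3+2/\ecc(\Omega)$. The domains $\Omega_\rho$ exhaust $\Omega$, so $\limsup_{\rho\to1}\ecc(\Omega_\rho)\le\ecc(\Omega)$. By Proposition \ref{smooth}, the operators $G_\rho(1+(\sigma-1)T_\rho)^{-1}G_\rho$ preserve nonnegativity for $\rho$ close to $1$. The inverses have norm at most $1$, so Lemma \ref{approx} and \eqref{res} show that these operators converge strongly to $\Gamma_\sigma$. Thus $\Gamma_\sigma\ge0$, and $\sigma_1\ge3+2/\ecc(\Omega)$.

Assertions (i) and (ii) now follow from Lemma \ref{exist} and Proposition \ref{link}, and (iii) is Proposition \ref{nonex}.
\end{proof}

\section{Loss of positivity for $\sigma>5$}

Throughout this section $\sigma>5$ is fixed and $\alpha=\sigma-1$.

\subsection{A family of thin domains}
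Fix $\mu\in(0,1]$ and let $I:=(-\frac\pi2,\frac\pi2)$. For small $\eps>0$ set
\[
F(s):=\int_0^s\frac{ds'}{\sqrt{1-(1-\mu)s'^2}},\qquad\Phi(\zeta):=F(\sin\zeta),\qquad\Omega_\eps:=\Phi(\R\times\eps I),
\]
where $\zeta=\xi+i\eta$. The sine maps the strip $\R\times\eps I$ onto an ellipse with foci $\pm1$ and eccentricity $1/\cosh(\pi\eps/2)$, and $F$ is univalent near $[-1,1]$. So $\Omega_\eps$ has analytic boundary, and for $\mu=1$ it is this ellipse. The map $\Phi$ is one-to-one from $I\times\eps I$ onto $\Omega_\eps$ minus two segments. We use $\xi\in I$ and $t:=\eta/\eps\in I$ as coordinates.

Let $\phi:=\log|\Phi'|$ and $Z:=\tan\zeta$. Then $\phi_\xi-i\phi_\eta=\Phi''/\Phi'=-Z+(1-\mu)Z/(1+\mu Z^2)$. On the line $\eta=\pi\eps/2$, which covers $\partial\Omega_\eps$, this gives
\[
\kappa e^\phi=\phi_\eta=\Im Z\,\Big(1-(1-\mu)\frac{1-\mu|Z|^2}{|1+\mu Z^2|^2}\Big),\qquad\Im Z=\frac{\tanh\pi\eps}2\,(1+|Z|^2).
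\]
Where $\mu|Z|^2\ge1$ the bracket is at least $1$. Elsewhere $|1+\mu Z^2|\ge1-O(\eps^2)$. So $\kappa>0$ and $\Omega_\eps$ is convex for small $\eps$.

On $I$ we define
\[
w:=\Phi'=(1+\mu\tan^2\xi)^{-1/2},\qquad q:=\frac{w'}w=-\mu\tan\xi\,\frac{1+\tan^2\xi}{1+\mu\tan^2\xi}.
\]
Note that $q'<0$. Locally uniformly in $\xi\in I$, we have $\phi_\xi=q+O(\eta^2)$ and $\phi_\eta=-q'\eta+O(\eta^3)$.

\subsection{An obstruction to positivity}

\begin{prop}\label{obstr}
Let $\xi_0\in I$, and assume that some $\theta\in C_c^\infty(\xi_0,\frac\pi2)$ satisfies
\begin{equation}\label{osc}
\int_Iw^2\theta'^2<\frac{\sigma-5}2\int_Iw^2|q'|\,\theta^2 .
\end{equation}
Then there is $\delta>0$ such that the following holds for all small $\eps$. If $u\in C^4(\overline{\Omega_\eps})$ solves \eqref{P}, with $u\ge0$ and $f\ge0$ in $\Omega_\eps$, and $f\le u$ where $|\xi-\xi_0|\ge\delta$, then $u\equiv0$.
\end{prop}
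\begin{proof}
Constants below are independent of $\eps$ and $u$.

\emph{Step 1: an ordinary differential operator.} Let
\[
\mathcal Ra:=a''-2qa'-\tfrac\alpha2q'a=w^2(w^{-2}a')'-\tfrac\alpha2q'a,
\]
and let $Y$ solve $\mathcal RY=0$, $Y(\xi_0)=0$, $Y'(\xi_0)=1$. For $y=w^2\theta$, integration by parts and \eqref{osc} give
\[
\int_Iw^{-2}\big(y'^2+\tfrac\alpha2q'y^2\big)=\int_Iw^2\big(\theta'^2+(\tfrac\alpha2-2)q'\theta^2\big)<0 .
\]
If $Y$ were positive on $(\xi_0,\frac\pi2)$, the left side would equal $\int w^{-2}Y^2((y/Y)')^2\ge0$. So $Y$ has a zero in this interval, and it changes sign there.

Take a smooth $\chi\ge0$, $\chi\not\equiv0$, compactly supported in $\{Y<0\}\cap(\xi_0,\frac\pi2)$. Let $a$ solve $\mathcal Ra=\chi$ with $a=0$ near $\frac\pi2$. Green's identity gives $w(\xi_0)^{-2}a(\xi_0)=\int w^{-2}\chi Y<0$. After multiplying $a$ by a positive constant and cutting it off on the left, we obtain $\delta>0$ with $\xi_0\pm2\delta\in I$, and $a\in C_c^\infty(I)$, such that
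\begin{equation}\label{a}
a\le-1\ \text{ for }|\xi-\xi_0|\le\delta,\qquad\mathcal Ra\ge0\ \text{ for }\xi\ge\xi_0-2\delta .
\end{equation}

\emph{Step 2: a test function.} Put $b:=\frac\alpha4q'a$ and
\[
\psi:=e^{\xi/\eps}\big(a(\xi)+\eps^2b(\xi)t^2\big)\cos t .
\]
This defines a smooth function on $\overline{\Omega_\eps}$ which vanishes on the boundary. With $\Delta_\zeta=\partial_\xi^2+\partial_\eta^2=e^{2\phi}\Delta$, we compute
\[
\Delta_\zeta\psi=e^{\xi/\eps}\Big[\Big(\frac{2a'}\eps+a''\Big)\cos t+b\,(2\cos t-4t\sin t)+(2\eps b'+\eps^2b'')\,t^2\cos t\Big].
\]
Since $\phi$ is harmonic, $e^{4\phi}\Delta^2\psi=(\Delta_\zeta-4\nabla_\zeta\phi\cdot\nabla_\zeta+4|\nabla_\zeta\phi|^2)\Delta_\zeta\psi$. The coefficient of $\eps^{-2}e^{\xi/\eps}$ here is $(4a''-8b-8qa')\cos t$, so
\begin{equation}\label{int}
e^{4\phi}\Delta^2\psi=4\eps^{-2}e^{\xi/\eps}\big(\mathcal Ra\,\cos t+O(\eps)\big).
\end{equation}
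At $t=\pm\frac\pi2$ we have
\begin{equation}\label{bdry}
e^{2\phi}(\Delta\psi+\alpha\kappa\psi_n)=\Delta_\zeta\psi+\alpha\phi_\eta\psi_\eta=e^{\xi/\eps}\Big(-2\pi b+\frac{\pi\alpha}2q'a+O(\eps^2)\Big)=O(\eps^2)e^{\xi/\eps}.
\end{equation}
All error terms vanish for $\xi\notin\operatorname{supp}a$, and $\phi$ is uniformly bounded for $\xi\in\operatorname{supp}a$.

\emph{Step 3: an upper bound for $u$.} Suppose $u\not\equiv0$, so that $f\not\equiv0$. Lift $u$ and $f$ by $\Phi$ to periodic functions on the whole strip, and set
\[
H(\xi):=\int_Ie^{2\phi}f\cos t\,dt,\qquad d\nu:=e^{\xi/\eps}H(\xi)\,d\xi\ \text{ on }I .
\]
We normalize $u$ so that $\nu(I)=1$.

As $u\ge0$, the boundary condition gives $-\Delta u\le0$ on $\partial\Omega_\eps$. Let $\mathcal G$ be the Dirichlet Green operator of $-\Delta_\zeta$ in the strip. Two applications of the maximum principle for bounded functions, together with $e^{2\phi}\le C$, give $u\le C\mathcal G^2(e^{2\phi}f)$. In the strip $\R\times I$, the kernel of the squared Green operator at horizontal distance $s$ is
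\[
\frac2\pi\sum_{j\ge1}\frac{(1+js)e^{-js}}{4j^3}\,\sin j\big(t+\tfrac\pi2\big)\sin j\big(t'+\tfrac\pi2\big).
\]
Since $|\sin j(t+\frac\pi2)|\le j\cos t$, this is at most $C(s+s^{-1/2})e^{-s}\cos t\cos t'$. By scaling,
\[
u(\xi,t)\le C\eps^2\cos t\int_\R\big(|\xi-\xi'|+|\xi-\xi'|^{-1/2}\big)e^{-|\xi-\xi'|/\eps}H(\xi')\,d\xi' .
\]
Let $\xi,\xi'\in I$. The function $H$ takes the same value at all the points $k\pi+(-1)^k\xi'$, $k\in\mathbb Z$, whose distance from $\xi$ is at least $\max\{|\xi-\xi'|,(|k|-1)\pi\}$. Summing over $k$, we find for $\xi\in I$
\begin{equation}\label{upper}
0\le e^{\xi/\eps}u\le C\eps^2B(\xi)\cos t,\qquad B(\xi):=\int_I|\xi-\xi'|^{-1/2}e^{-2(\xi'-\xi)_+/\eps}\,d\nu(\xi').
\end{equation}
In particular $e^{\xi/\eps}|u_\eta|\le C\eps B(\xi)$ at $t=\pm\frac\pi2$.

Clearly $\int_IB\le C$. Using \eqref{upper} and the assumption $f\le u$ for $|\xi-\xi_0|\geq\delta$, we get
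\begin{equation}\label{tail}
\nu\{|\xi-\xi_0|\ge\delta\}\le C\eps^2,\qquad\text{and hence}\qquad\int_{-\pi/2}^{\xi_0-2\delta}B\le C\big(\eps^2+e^{-2\delta/\eps}\big).
\end{equation}

\emph{Step 4: conclusion.} By Green's formula and the boundary conditions,
\[
\frac1\eps\int_{\Omega_\eps}f\psi=\frac1\eps\int_{\Omega_\eps}u\,\Delta^2\psi+\frac1\eps\int_{\partial\Omega_\eps}(\Delta\psi+\alpha\kappa\psi_n)u_n .
\]
The area element is $\eps e^{2\phi}d\xi\,dt$, and $|u_n|\,ds=|u_\eta|\,d\xi$. The left side equals $\int_Ia\,d\nu+O(\eps^2)$, which is at most $-1+O(\eps^2)$ by \eqref{a} and \eqref{tail}. The first term on the right is at least $-C\eps$, by \eqref{a}, \eqref{int}, \eqref{upper} and \eqref{tail}. The second is $O(\eps^2)$ by \eqref{bdry}. This is impossible for small $\eps$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}(i)]
Take $\mu=1$, so that $w=\cos\xi$ and $w^2|q'|=1$. Let $\theta\in C_c^\infty(I)$ equal $1$ except within distance $d$ of $\pm\frac\pi2$, with $|\theta'|\le C/d$. The left side of \eqref{osc} is $O(d)$, so \eqref{osc} holds for small $d$ and $\xi_0$ close to $-\frac\pi2$.

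For small $\eps$, take a nontrivial $0\le f\in C_c^\infty(\Omega_\eps)$ supported where $|\xi-\xi_0|<\delta$. By Proposition \ref{obstr}, $\Gamma_\sigma f$ cannot be nonnegative. Hence $5<\sigma_1(\Omega_\eps)<\sigma$. This proves the claim, because $\sigma>5$ is arbitrary and $\sigma_1$ is invariant under similarities.
\end{proof}

\subsection{The autonomous problem}
Ground states with $g\equiv1$ concentrate at the widest part of $\Omega_\eps$, in the following sense.

\begin{lem}\label{conc}
Let $p>1$, $g\equiv1$ and $\delta\in(0,\frac\pi2)$. For small $\eps$, every ground state $u$ on $\Omega_\eps$ satisfies $|u|\le1$ where $|\xi|\ge\delta$.
\end{lem}
\begin{proof}
We have $\Phi(\xi+i\eta)=\Phi(\xi)+i\eta w(\xi)+O(\eta^2)$ uniformly, and $w(\xi)<1=w(0)$ for $\xi\ne0$. So there are $d>0$ and $w_1<1$ such that, for small $\eps$ and $z\in\Omega_\eps$,
\[
|\xi|\ge\delta\ \Longrightarrow\ |\Re z|\ge3d,\qquad\qquad|\Re z|\ge d\ \Longrightarrow\ |\Im z|<\tfrac\pi2w_1\eps .
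\]
The function $U(z):=\eps^{4/(p-1)}u(\eps z)$ is a ground state on $\omega_\eps:=\eps^{-1}\Omega_\eps$. Write $E$ and $S_\eps$ for the form $E_\sigma$ and the constant $S$ on $\omega_\eps$. These domains are convex and lie in a fixed strip. By Poincar\'e's inequality and comparison with the Green operator of that strip,
\[
\|v\|_{H^2}^2+\|v\|_\infty^2+\|v\|_{p+1}^2\le C\|\Delta v\|_2^2\le CE(v)\qquad\text{on }H^2\cap H^1_0(\omega_\eps),
\]
with $C$ independent of $\eps$. If $\theta$ is a fixed smooth function of $\eps\Re z$, Leibniz' rule then gives
\begin{equation}\label{comm}
|E(\theta v)-E(v,\theta^2v)|\le C_\theta\,\eps\,E(v).
\end{equation}

Let $S_0>0$ be the infimum of $\|\Delta v\|_2^2/\|v\|_{p+1}^2$ on $H^2\cap H^1_0(\R\times I)$. Smooth functions with bounded support are dense in this space, and $D$ vanishes on them. We transplant them by the maps $\eps^{-1}\Phi(\eps\,\cdot)$, which converge locally smoothly to the identity, and get $\limsup S_\eps\le S_0$. In particular $E(U)=S_\eps^{(p+1)/(p-1)}$ is bounded. On the other hand, if $v$ vanishes for $\eps|\Re z|\le d$, comparison with the Green operator of $\R\times w_1I$ and scaling give $E(v)\ge w_1^{-2}S_0\|v\|_{p+1}^2$.

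Choose smooth functions $\theta_0,\theta_1,\theta_2,\dots$ of $\eps\Re z$, with values in $[0,1]$, such that:
\begin{itemize}
\item $\theta_0^2+\theta_1^2=1$, and $\theta_1=0$ on $[-d,d]$;
\item for $j\ge1$, $\theta_j=1$ outside $(-3d,3d)$ and on a neighborhood of $\operatorname{supp}\theta_{j+1}$.
\end{itemize}
By \eqref{comm},
\[
S_\eps\|\theta_0U\|_{p+1}^2+w_1^{-2}S_0\|\theta_1U\|_{p+1}^2\le E(\theta_0U)+E(\theta_1U)\le S_\eps\|U\|_{p+1}^2+C\eps .
\]
The triangle inequality in $L^{(p+1)/2}$ gives $\|U\|_{p+1}^2\le\|\theta_0U\|_{p+1}^2+\|\theta_1U\|_{p+1}^2$. Hence $\|\theta_1U\|_{p+1}^2\le C\eps$.

For $j\ge1$ we apply \eqref{comm} with $v=\theta_jU$ and $\theta=\theta_{j+1}$. Using the equation for $U$ and H\"older's inequality,
\[
E(\theta_{j+1}U)\le\int_{\omega_\eps}\theta_{j+1}^2|U|^{p+1}+C_j\eps E(\theta_jU)\le C\|\theta_1U\|_{p+1}^{p-1}E(\theta_{j+1}U)+C_j\eps E(\theta_jU).
\]
For small $\eps$ the first term on the right can be absorbed. By induction, $\|\theta_{j+1}U\|_\infty^2\le CE(\theta_{j+1}U)=O(\eps^j)$ for every $j$. It suffices to take $j>8/(p-1)$.
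\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}(ii)]
We first verify \eqref{osc} with $\xi_0=0$ and $\mu$ small. Fix a smooth $\theta$ which vanishes for $\xi\le\frac\pi8$ and equals $1$ for $\xi\ge\frac\pi4$. The left side of \eqref{osc} is bounded independently of $\mu$. On the interval where $1\le\tan\xi\le\mu^{-1/2}$ we have $w^2\ge\frac12$, while $|q|$ increases from at most $1$ to at least $\frac12\mu^{-1/2}$. So the right side tends to $+\infty$ as $\mu\to0$, and we fix $\mu$ for which the strict inequality holds. Since $w\le\mu^{-1/2}\cos\xi$, we may cut $\theta$ off near $\frac\pi2$, as in the proof of part (i), without losing it.

Take $\delta$ from Proposition \ref{obstr} and let $\eps$ be small. Suppose that $u\ge0$ is a ground state on $\Omega_\eps$ with $g\equiv1$. By elliptic regularity $u\in C^4(\overline{\Omega_\eps})$. By Lemma \ref{conc}, $f=u^p\le u$ where $|\xi|\ge\delta$. Proposition \ref{obstr} gives $u\equiv0$, a contradiction. As $J_\sigma$ is even, every ground state changes sign.
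\end{proof}

\section{Open problems}

The following questions are not answered by our results.
\begin{itemize}
\item \emph{Can a positive critical point exist at $\sigma=\sigma^*$ on a convex domain which is not of class $C^{1,1}$?}
\end{itemize}
By Theorem \ref{main}(iii), this would require the supremum in \eqref{star} not to be attained.
\begin{itemize}
\item \emph{Is the value $5$ still optimal when $p\in(0,1)$ and $g\equiv1$?}
\end{itemize}
In the sublinear case, our counterexamples use a concentrated weight.
\begin{itemize}
\item \emph{What is the exact value of $\sigma_1$ for an ellipse?}
\end{itemize}
The bound $3+2/\ecc$ is exact for the disk and in the limit $\ecc\to1$. We do not claim that it is exact in between.

\begin{thebibliography}{99}

\bibitem{AAK} Adamyan, V.M., Arov, D.Z., Krein, M.G. {\em Analytic properties of Schmidt pairs for a Hankel operator and the generalized Schur--Takagi problem.} Math. USSR-Sb. 15 (1971), 31--73.

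\bibitem{CD} Costabel, M., Dauge, M. {\em On the inequalities of Babu\v ska--Aziz, Friedrichs and Horgan--Payne.} Arch. Ration. Mech. Anal. 217 (2015), 873--898.

\bibitem{FL} Ferraresso, F., Lamberti, P.D. {\em Steklov vs. Steklov: a fourth-order affair related to the Babu\v ska paradox.} arXiv:2507.03677.

\bibitem{Ga} Garabedian, P.R. {\em A partial differential equation arising in conformal mapping.} Pacific J. Math. 1 (1951), 485--524.

\bibitem{GS} Gazzola, F., Sweers, G. {\em On positivity for the biharmonic operator under Steklov boundary conditions.} Arch. Ration. Mech. Anal. 188 (2008), 399--427.

\bibitem{Gr} Grisvard, P. {\em Elliptic problems in nonsmooth domains.} Pitman, Boston, 1985.

\bibitem{HP} Horgan, C.O., Payne, L.E. {\em On inequalities of Korn, Friedrichs and Babu\v ska--Aziz.} Arch. Ration. Mech. Anal. 82 (1983), 165--179.

\bibitem{KM} Kolesnikov, A.V., Milman, E. {\em Poincar\'e and Brunn--Minkowski inequalities on the boundary of weighted Riemannian manifolds.} Amer. J. Math. 140 (2018), 1147--1185.

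\bibitem{NSS} Nazarov, S.A., Stylianou, A., Sweers, G. {\em Hinged and supported plates with corners.} Z. Angew. Math. Phys. 63 (2012), 929--960.

\bibitem{NS} Nazarov, S.A., Sweers, G. {\em A hinged plate equation and iterated Dirichlet Laplace operator on domains with concave corners.} J. Differential Equations 233 (2007), 151--180.

\bibitem{PS} Parini, E., Stylianou, A. {\em On the positivity preserving property of hinged plates.} SIAM J. Math. Anal. 41 (2009), 2031--2037.

\bibitem{Pe} Peller, V.V. {\em Hankel operators and their applications.} Springer, New York, 2003.

\bibitem{Re} Reilly, R.C. {\em Applications of the Hessian operator in a Riemannian manifold.} Indiana Univ. Math. J. 26 (1977), 459--472.

\bibitem{R} Romani, G. {\em Positivity for fourth-order semilinear problems related to the Kirchhoff--Love functional.} Anal. PDE 10 (2017), 943--982; arXiv:1605.02504.

\bibitem{SV} Sweers, G., Vassi, K. {\em Positivity for a hinged convex plate with stress.} SIAM J. Math. Anal. 50 (2018), 1163--1175.

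\end{thebibliography}
\end{document}
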